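\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\ve}[1]{\boldsymbol{#1}}
\newcommand{\muas}{\mbox{$\mu$as}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\sect}[1]{\par\vspace*{0.7cm}\noindent{\large\bf #1}\par\nopagebreak\smallskip}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\noindent{\Large\bf SHARP UPPER LIMITS OF LIGHT DEFLECTION BY THE MULTIPOLES OF SOLAR SYSTEM BODIES AT ANY DISTANCE}

\vspace*{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\large\bf ABSTRACT.}
Upper limits of the total light deflection are used to select the multipoles that an astrometric model must contain. They are not upper limits for all observers: close to the body the deflection can be larger. We determine sharp limits in the 1.5PN approximation, for the full deflection vector and for all positions of source and observer. For a body of arbitrary shape the best constant is obtained in closed form for every multipole order $l\ge2$. For an axisymmetric body, each mass-multipole and spin-multipole deflects light by at most $K=1.2351\ldots$ times its largest total deflection. The constant $K$ is given by an integral of a Bessel function, and no smaller constant holds for all orders. The corresponding constant for the time delay by mass-multipoles is $1.4703\ldots$ The earlier limit for the total deflection by spin-multipoles is lowered by a factor $l$. The results are applied to Jupiter and Saturn.

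\sect{1. INTRODUCTION}

Since {\it Gaia}, positions of stars are measured on the micro-arcsecond (\muas) scale, and proposed missions such as {\it Theia} and {\it GaiaNIR} are meant to go further. At such accuracies the giant planets cannot be treated as point masses. A model of light propagation has to keep some of their multipoles and drop the others. This decision requires an upper limit for the effect of each multipole.

The light trajectory in a stationary multipole field was obtained by Kopeikin (1997). Finite-distance formulas for the zonal harmonics were given by Le Poncin-Lafitte \& Teyssandier (2008), and lenses of arbitrary shape were studied by Turyshev \& Toth (2022). These expressions are difficult to maximize. For the quadrupole, estimates are due to Zschocke \& Klioner (2011). Limits for all orders were found by Zschocke (2023a, 2023b), who expressed the {\it total} deflection by an axisymmetric body, with source and observer at infinity, by Chebyshev polynomials.

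The closest earlier work is (Zschocke, 2026). There, source and observer are at finite distance, the observer is near the Earth, and terms below 10 nano-arcseconds are neglected. In that setting the total deflection is found to remain an upper limit. For the time delay, finite-distance limits were computed order by order in (Zschocke, 2022). Limits for all orders were derived for infinite distances in (Zschocke, 2024), where some of the former values were also corrected.

Here we neglect no term of the stationary 1.5PN solution and put no restriction on source or observer. We ask for the best constants. After the basic equations in Sections 2 and 3, Theorem 1 in Section 4 gives the answer for an arbitrary body, and Theorem 2 in Section 5 for an axisymmetric body. Two inequalities for Bessel functions are proved in the Appendix.

\sect{2. THE METRIC TENSOR}

The body is at rest, its field is time-independent, and its center of mass is the origin. We use canonical harmonic coordinates, to which all positions and directions refer. The linear metric perturbations are (Thorne, 1980; Damour \& Iyer, 1991)
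\begin{equation}
h_{00}=\frac{2}{c^2}\sum_{l\ge0}U_l\,,\qquad h_{ij}=h_{00}\,\delta_{ij}\,,\qquad
h_{0i}=\frac{4G}{c^3}\sum_{l\ge1}\frac{(-1)^l\,l}{(l+1)!}\,\epsilon_{iab}\,\hat S_{bL-1}\,\partial_{aL-1}\frac1r\,.
\end{equation}
Here $r=|\ve x|$, and $\hat M_L$, $\hat S_L$ are the symmetric tracefree (STF) mass-multipoles and spin-multipoles. They define the potentials
\begin{equation}
U_l=G\,\frac{(-1)^l}{l!}\,\hat M_L\,\partial_L\frac1r\,,\qquad
W_l=\frac{2l}{l+1}\,\frac Gc\,\frac{(-1)^l}{l!}\,\hat S_L\,\partial_L\frac1r\,.
\label{UW}
\end{equation}
The vector $\ve h=(h_{0i})$ is the curl of a harmonic vector field whose divergence is $2c^{-2}\sum W_l$. Hence
\begin{equation}
\nabla\times\ve h=\frac{2}{c^2}\sum_{l\ge1}\nabla W_l\,.
\label{curl}
\end{equation}
Both potentials in (\ref{UW}) have the form
\begin{equation}
\Phi=\frac{Y(\hat{\ve x})}{r^{l+1}}\,,\qquad \hat{\ve x}=\frac{\ve x}{r}\,,
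\label{Phi}
\end{equation}
where $Y$ is a real spherical harmonic of degree $l$. From now on $l\ge1$.

\sect{3. THE GEODESIC EQUATION}

Let $\ve k$ be the unit vector from the source $\ve x_0$ to the observer $\ve x_1$. Let $\ve\mu$ and $\ve n$ be the unit tangent vectors of the ray at these two points. We choose a right-handed frame $(\ve e_x,\ve e_y,\ve k)$ in which the segment from $\ve x_0$ to $\ve x_1$ is
\begin{equation}
\ve x(z)=d\,\ve e_x+z\,\ve k\,,\qquad z_0\le z\le z_1\,,
\end{equation}
and we put $\ve m=\ve e_x+i\,\ve e_y$. Besides the impact parameter $d$ we use
\begin{equation}
D=\min_{z_0\le z\le z_1}|\ve x(z)|\ \ge d\,.
\end{equation}
One has $D=d$ if the light passes the body on its way. Otherwise $D$ is the distance of the nearer end point. The segment is assumed to stay outside the body.

In the 1.5PN geodesic equation (Zschocke, 2023b, Section 3), the part of $\ddot{\ve x}/c^2$ perpendicular to $\ve k$ is $\nabla_\perp h_{00}+\ve k\times(\nabla\times\ve h)$. By (\ref{curl}), the transverse displacement $\ve\xi(z)$ of the ray obeys
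\begin{equation}
\frac{d^2\ve\xi}{dz^2}=\frac{2}{c^2}\sum_l\left(\nabla_\perp U_l+\ve k\times\nabla_\perp W_l\right),\qquad \ve\xi(z_0)=\ve\xi(z_1)=0\,.
\label{geo}
\end{equation}
We define three integrals along the segment,
\begin{equation}
\ve A[\Phi]=\int_{z_0}^{z_1}\frac{z-z_0}{z_1-z_0}\,\nabla_\perp\Phi\,dz\,,\qquad
\ve B[\Phi]=\int_{z_0}^{z_1}\nabla_\perp\Phi\,dz\,,\qquad
\Theta[\Phi]=\int_{z_0}^{z_1}\Phi\,dz\,.
\label{ABT}
\end{equation}
Multiplying (\ref{geo}) by $z-z_0$ and integrating by parts gives the contributions to $\ve n-\ve k$,
\begin{equation}
\Delta\ve n_{M_L}=\frac{2}{c^2}\,\ve A[U_l]\,,\qquad
\Delta\ve n_{S_L}=\frac{2}{c^2}\,\ve k\times\ve A[W_l]\,.
\label{dn}
\end{equation}
Thus mass-multipoles and spin-multipoles pose the same problem. The contributions to the bending $\ve n-\ve\mu$ follow by replacing $\ve A$ with $\ve B$. The time delay caused by a mass-multipole is $\Delta t_{M_L}=2c^{-3}\,\Theta[U_l]$.

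We estimate the lengths of the vectors (\ref{dn}). This also bounds their components along the impact vector, which are the angles used in (Zschocke, 2023b). A star is the limiting case $z_0\to-\infty$, in which $\ve A=\ve B$. The total deflection is obtained if also $z_1\to+\infty$.

The following fact allows us to work with $d$ and to state the results with $D$.

\step{Lemma.}{\it Fix $\Phi$ and $D>0$. If $|\ve A|\le C$ for all segments with impact parameter $D$, then $|\ve A|\le C$ for all segments at distance $D$ from the origin. The same holds for $\ve B$ and $\Theta$.}

\step{Proof.}If the nearest point $\ve x_*$ is interior to the segment, then $d=D$. Otherwise the end points are $\ve x_*$ and $\ve x_*+\ve X$, with $\ve X$ in the half-space $\ve X\cdot\ve x_*\ge0$. On the boundary of this half-space the impact parameter equals $D$. Up to sign, $\ve k\times\ve A$ and $\ve k\times\ve B$ are given by
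\[
\int_0^1 w(s)\,\ve X\times(\nabla\Phi)(\ve x_*+s\ve X)\,ds\,,\qquad w(s)=s,\quad 1-s,\quad\mbox{or}\quad 1\,.
\]
This function of $\ve X$ is harmonic, because $\nabla\Phi$ is harmonic and curl-free. It is bounded, because $r^2\ge D^2+s^2|\ve X|^2$. So it is the Poisson integral of its boundary values, and its length is at most $C$.

For the time delay, $\Theta/|\ve X|=\int_0^1\Phi(\ve x_*+s\ve X)\,ds$ is harmonic and vanishes at infinity. The claim follows from the maximum principle applied to $(\pm\Theta-C)/|\ve X|$. \hfill$\square$

\sect{4. LIGHT DEFLECTION IN THE FIELD OF AN ARBITRARY BODY}

Let $\langle f,f'\rangle$ be the mean of $ff'$ over the unit sphere, without complex conjugation, and let $\|f\|^2=\langle f,\bar f\rangle$. During the derivation we choose units with $d=1$, and we put
\begin{equation}
\zeta=\frac zr\,,\qquad \lambda_\pm=\frac{1\pm\zeta}{2}\,,\qquad
\beta_l=\frac1{4^l}\binom{2l}{l}\,,\qquad N_l=\sqrt{\frac{2\,(2l+1)}{\beta_l}}\;.
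\end{equation}
Note that $4\lambda_+\lambda_-=r^{-2}$.

\step{Source at infinity.}Let the observer be at $\ve x=\ve x(z)$. For the potential $1/R$ of a point mass at $\ve x'$, with $\ve R=\ve x-\ve x'$ and $\hat{\ve R}=\ve R/R$, an elementary integration gives
\begin{equation}
\bar{\ve m}\cdot\ve A=-\frac{1+\ve k\cdot\hat{\ve R}}{\ve m\cdot\ve R}\,.
\label{point}
\end{equation}
Let $(\vartheta,\varphi)$ be the polar angles of $\ve R$ in the frame $(\ve e_y\times\hat{\ve x},\,\ve e_y,\,\hat{\ve x})$. With $\eta=e^{i\varphi}\tan(\vartheta/2)$, put
\[
a=\sqrt{\lambda_+}-\sqrt{\lambda_-}\,\eta\,,\qquad b=\sqrt{\lambda_-}+\sqrt{\lambda_+}\,\eta\,.
\]
In this frame $\ve k=(-1/r,\,0,\,\zeta)$ and $\ve m=(\zeta,\,i,\,1/r)$. Consequently,
\[
|a|^2+|b|^2=1+|\eta|^2,\qquad 1+\ve k\cdot\hat{\ve R}=\frac{2|a|^2}{1+|\eta|^2}\,,\qquad
\ve m\cdot\hat{\ve R}=\frac{2\,\bar a\,b}{1+|\eta|^2}\,,
\]
and therefore
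\begin{equation}
\frac{1+\ve k\cdot\hat{\ve R}}{\ve m\cdot\ve R}=\frac1R\,\frac ab\,,\qquad
\frac{2}{\ve m\cdot\ve R}=\frac1R\left(\frac ab+\frac{\bar b}{\bar a}\right).
\label{split}
\end{equation}
A rotation of $\ve x'$ about the axis $\hat{\ve x}$ changes only $\varphi$. For small $\ve x'$, $a/b$ is a power series in $\eta$, and $\bar b/\bar a$ is a power series in $\bar\eta$. Their constant terms are in the ratio $\lambda_+:\lambda_-$.

Let $\Pi_j$ be the projection on azimuthal order $j$ about $\hat{\ve x}$, and let $\Pi_+$ and $\Pi_-$ be the sums over $j>0$ and $j<0$. We have just shown that the first function of $\ve x'$ in (\ref{split}) is obtained from the second by the operator $\Pi_++\lambda_+\Pi_0$.

Now take the terms of degree $l$ in $\ve x'=|\ve x'|\,\ve e$. The coefficient of $|\ve x'|^l$ in $1/R$ is $P_l(\ve e\cdot\hat{\ve x})/r^{l+1}$, with the Legendre polynomial $P_l$. In $1/(\ve m\cdot\ve R)$ it is $(\ve m\cdot\ve e)^l$. We multiply by $(2l+1)Y(\ve e)$ and average over $\ve e$. For the potential (\ref{Phi}) this yields
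\begin{equation}
\bar{\ve m}\cdot\ve A=-N_l\,\big\langle Y,\,(\Pi_++\lambda_+\Pi_0)H\big\rangle\,,\qquad
H(\ve e)=\sqrt{2(2l+1)\beta_l}\;(\ve m\cdot\ve e)^l\,.
\label{proj}
\end{equation}

The function $H$ satisfies $\|H\|^2=2$ and $\langle H,H\rangle=0$, so its real and imaginary parts are orthonormal. The total deflection is $-N_l\langle Y,H\rangle$. Its largest modulus for given $\|Y\|$ is therefore $N_l\|Y\|$.

Furthermore, $H$ has azimuthal order $l$ about $\ve k$. The Wigner rotation matrix $d^{\,l}_{jl}$ (Edmonds, 1957) gives
\begin{equation}
\|\Pi_jH\|^2=2p_j\,,\qquad p_j=\binom{2l}{l+j}\lambda_+^{l+j}\lambda_-^{l-j}\,.
\end{equation}
The function $\Pi_0H$ is real, since $\ve m\cdot\hat{\ve x}$ is real. To select a component of $\ve A$, fix an angle $\chi$ and define the real harmonic
\[
v(z)={\rm Re}\left[e^{-i\chi}\,(\Pi_++\lambda_+\Pi_0)H\right].
\]
We use the identity $2\|{\rm Re}\,f\|^2=\|f\|^2+{\rm Re}\,\langle f,f\rangle$, and the fact that $\langle\cdot,\cdot\rangle$ pairs order $j$ only with order $-j$. Then $\|v\|^2=\sum_{j>0}p_j+2\lambda_+^2p_0\cos^2\chi$. The same calculation applies to $\Pi_-+\lambda_-\Pi_0$. Hence
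\begin{equation}
\|v(z)\|^2\le F_l(\lambda_+)\,,\qquad \|v(\infty)-v(z)\|^2\le F_l(\lambda_-)\,,
\label{vF}
\end{equation}
with equality for $\chi=0$, where
\begin{equation}
F_l(\lambda)=\sum_{j=1}^l\binom{2l}{l+j}\lambda^{l+j}(1-\lambda)^{l-j}+2\binom{2l}{l}\lambda^{l+2}(1-\lambda)^l\,.
\end{equation}
The derivative of the sum telescopes, and one finds
\[
F_l'(\lambda)=\binom{2l}{l}\lambda^l(1-\lambda)^{l-1}\left[\,l+2(l+2)\lambda-4(l+1)\lambda^2\right].
\]
The bracket is negative at $\lambda=1$, where $F_l=1$. So the maximum of $F_l$ on $[0,1]$ is
\begin{equation}
\kappa_l^2=F_l(\lambda_l)>1\,,\qquad \lambda_l=\frac{l+2+\sqrt{5l^2+8l+4}}{4\,(l+1)}\,.
\label{kappa}
\end{equation}
The first values are $\kappa_2=1.0158$, $\kappa_3=1.0063$ and $\kappa_4=1.0028$.

\step{Theorem 1.}{\it For $l\ge2$, every potential (\ref{Phi}) and all positions of source and observer,
\begin{equation}
|\ve A[\Phi]|\le\kappa_l\,N_l\,\frac{\|Y\|}{D^{l+1}}\,.
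\label{T1}
\end{equation}
For each $l$ the constant is best possible.}

\step{Proof.}For a source at infinity, (\ref{proj}) and (\ref{vF}) give equality when $\lambda_+=\lambda_l$, $\chi=0$ and $Y=v(z_1)$. Here $D=d$, since $\lambda_l>1/2$.

For a finite source, integration by parts in (\ref{ABT}) shows that $v(z_1)$ is replaced by the mean of $v(z_1)-v(z)$ over $[z_0,z_1]$. By the Lemma and by scaling, it suffices to prove for $d=1$ that
\begin{equation}
\int_{z_0}^{z_1}X(z)\,dz\le0\,,\qquad X(z)=\|v(z_1)-v(z)\|-\kappa_l\,.
\label{goal}
\end{equation}
We estimate $X$ in three ways.

(a) For $\lambda\le1/2$ one has $\lambda/(1-\lambda)\le4\lambda(1-\lambda)$ and $2\lambda^2\le2\lambda(1-\lambda)$. Since $\sum_{j>0}\binom{2l}{l+j}+\frac12\binom{2l}{l}=\frac12 4^l$, this gives $F_l(\lambda)\le\frac12[4\lambda(1-\lambda)]^{l+1}$. We apply the triangle inequality through $0$ if $z\le0$, and through $v(\infty)$ if $z\ge0$. With (\ref{vF}) we get
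\[
X(z)\le\frac{1}{\sqrt2\;r^{l+1}}\le\frac{1}{\sqrt2\;|z|^3}\,.
\]

(b) We have $2v(z)-v(\infty)={\rm Re}\,(e^{-i\chi}f)$ with $f=(\Pi_+-\Pi_-+\zeta\Pi_0)H$. From $\langle H,H\rangle=0$ it follows that $\langle\Pi_+H,\Pi_-H\rangle=-p_0$. Thus $\|f\|^2=2-2(1-\zeta^2)p_0$ and $\langle f,f\rangle=2(1+\zeta^2)p_0$, so that
\[
\|2v(z)-v(\infty)\|^2\le1+2\zeta^2p_0\,,\qquad
\zeta^2p_0=\beta_l\,\zeta^2(1-\zeta^2)^l\le\frac{\beta_l\,l^l}{(l+1)^{l+1}}\le\frac{4\beta_l}{9(l+1)}\equiv\varepsilon_l\,.
\]
All $v(z)$ therefore lie in a ball of diameter $1+\varepsilon_l$, and $X(z)\le\varepsilon_l$.

(c) By (\ref{proj}), $-N_l\langle Y,dv/dz\rangle=\ve p\cdot\nabla\Phi$ for the unit vector $\ve p={\rm Re}\,(e^{-i\chi}\bar{\ve m})$. We square this and sum over an orthonormal basis of harmonics $Y$. The addition theorem gives
\[
N_l^2\left\|\frac{dv}{dz}\right\|^2=\frac{2l+1}{r^{2l+4}}\left[(l+1)^2(\ve p\cdot\hat{\ve x})^2+\frac{l(l+1)}{2}\,|\ve p\times\hat{\ve x}|^2\right].
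\]
Hence $\|dv/dz\|\le\Lambda_l\equiv(l+1)\sqrt{\beta_l/2}$, and $X(z)\le\Lambda_l(z_1-z)-\kappa_l$.

If $z_1-z_0\le\kappa_l/\Lambda_l$, then (c) proves (\ref{goal}). Otherwise, the last part of the interval, of length $\kappa_l/\Lambda_l$, contributes at most $-\kappa_l^2/(2\Lambda_l)$. By (a) and (b) the rest contributes at most
\[
\int_{-\infty}^{\infty}\min\left(\varepsilon_l,\,\frac{1}{\sqrt2\,|z|^3}\right)dz=3\cdot2^{-1/6}\,\varepsilon_l^{2/3}\,.
\]
So (\ref{goal}) holds if
\[
3\cdot2^{1/3}\,(4/9)^{2/3}\,\beta_l^{1/2}\,\big[(l+1)\beta_l^2\big]^{1/3}\le\kappa_l^2\,.
\]
Both $\beta_l$ and $(l+1)\beta_l^2$ decrease with $l$, because $\beta_{l+1}/\beta_l=(2l+1)/(2l+2)$. For $l=2$ the left side is below $1.012$, while $\kappa_2^2>1.031$. For $l\ge3$ it is below $0.91$, while $\kappa_l>1$. \hfill$\square$

\medskip
Through (\ref{dn}), Theorem 1 covers both kinds of multipoles. In particular, let the body have mass $M$, equatorial radius $P$ and fully normalized Stokes coefficients $\bar C_{lm}$, $\bar S_{lm}$. Then
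\begin{equation}
|\Delta\ve n_{M_L}|\le\kappa_l\,\frac{4GM}{c^2D}\left(\frac PD\right)^{l}
\left[\frac{2l+1}{2\beta_l}\sum_{m=0}^l\left(\bar C_{lm}^2+\bar S_{lm}^2\right)\right]^{1/2}.
\label{Stokes}
\end{equation}
This is the best limit that can be stated in terms of the degree variance of the gravity field.

\sect{5. LIGHT DEFLECTION IN THE FIELD OF AN AXISYMMETRIC BODY}

Let $\ve e_3$ be the symmetry axis and $\hat e_3^L$ the STF part of its $l$-th tensor power. The multipoles are $\hat M_L=-MP^lJ_l\,\hat e_3^L$ and $\hat S_L=S_l\,\hat e_3^L$, where $J_l$ are the zonal harmonic coefficients. Both potentials (\ref{UW}) are multiples of
\begin{equation}
\Phi_l=\frac{1}{l!}\,(-\ve e_3\cdot\nabla)^l\,\frac1r=\frac{P_l(\ve e_3\cdot\hat{\ve x})}{r^{l+1}}\,.
\end{equation}

\step{Total deflection.}For $z\to\infty$, Eq.~(\ref{point}) gives $\bar{\ve m}\cdot\ve A[\Phi_l]=-2\,(\ve m\cdot\ve e_3)^l/d^{\,l+1}$. Such complex expressions are familiar from lens theory (Bourassa, Kantowski \& Norton, 1973). The real and imaginary parts contain the Chebyshev polynomials $T_l$ and $U_{l-1}$ of (Zschocke, 2023a). The modulus is $2\,|\ve k\times\ve e_3|^l/d^{\,l+1}$. So the exact maxima of the total deflection are
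\begin{equation}
\delta_{M_L}(d)=\frac{4GM}{c^2d}\,|J_l|\left(\frac Pd\right)^l,\qquad
\delta_{S_L}(d)=\frac{8G}{c^3}\,\frac{l}{l+1}\,\frac{|S_l|}{d^{\,l+1}}\,.
\label{total}
\end{equation}
In the model of (Zschocke, 2023a, 2023b) the body rotates rigidly with angular velocity $\Omega$, and $|S_l|=M\Omega P^{l+1}|J_{l-1}|\,(l+1)/(l+4)$ for $l\ge3$. Then
\begin{equation}
\delta_{S_L}(P)=\frac{8GM}{c^3}\,\Omega\,\frac{l}{l+4}\,|J_{l-1}|\,.
\label{spin}
\end{equation}
The limit in (Zschocke, 2023b) has $l^2$ in the numerator. The extra factor arises when the Chebyshev polynomial of the second kind is estimated separately from its prefactor.

\step{Finite distances.}We write $\cJ_0$, $\cJ_1$ for the Bessel functions and $j_*=2.4048\ldots$ for the first positive zero of $\cJ_0$. Define
\begin{equation}
\Gamma=\int_0^{j_*}\cJ_0(t)\,dt=1.4703\ldots\,,\qquad K=\frac{1+\Gamma}{2}=1.2351\ldots
\end{equation}

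\step{Theorem 2.}{\it For all $l\ge1$, all directions of the axis, and all positions of source and observer,
\begin{equation}
|\Delta\ve n_{M_L}|\le K\,\delta_{M_L}(D)\,,\qquad |\Delta\ve n_{S_L}|\le K\,\delta_{S_L}(D)\,.
\label{T2}
\end{equation}
The contributions to $\ve n-\ve\mu$ obey the same inequalities with $\Gamma$ in place of $K$, and
\begin{equation}
|\Delta t_{M_L}|\le\Gamma\,\frac{4GM}{c^3}\,\frac{|J_l|}{l}\left(\frac PD\right)^l.
\label{delay}
\end{equation}
In none of these statements does a smaller constant hold for all $l$. The best constant $K_l$ in (\ref{T2}) for a fixed order satisfies
\begin{equation}
K_l>1\qquad\mbox{and}\qquad K-\frac{0.85}{l+1}\le K_l\le K\,.
\label{Kl}
\end{equation}}

\step{Proof of the upper limits.}By (\ref{dn}) and the Lemma, it suffices to show for $d>0$ that
\begin{equation}
|\ve A[\Phi_l]|\le\frac{1+\Gamma}{d^{\,l+1}}\,,\qquad
|\ve B[\Phi_l]|\le\frac{2\Gamma}{d^{\,l+1}}\,,\qquad
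|\Theta[\Phi_l]|\le\frac{2\Gamma}{l\,d^{\,l}}\,.
\label{three}
\end{equation}
We reduce all orders and all axes to a single function. The segment lies in the plane $x=d$. For $x>0$, Lipschitz's integral (Watson, 1944, \S13.2) reads
\begin{equation}
\frac1r=\int_0^\infty\Psi_q\,dq\,,\qquad
\Psi_q=e^{-qx}\,\cJ_0\!\left(q\sqrt{y^2+z^2}\right)=\frac1{2\pi}\int_0^{2\pi}e^{\,q(-x+iy\cos\theta+iz\sin\theta)}\,d\theta\,.
\label{Lip}
\end{equation}
Write $\ve e_3=\ve e_x\cos\gamma+\ve p\sin\gamma$ with a unit vector $\ve p\perp\ve e_x$. The operator $-\ve e_3\cdot\nabla$ multiplies the last integrand by $q(\cos\gamma+i\omega\sin\gamma)$, where $\omega=-p_y\cos\theta-p_z\sin\theta$ lies in $[-1,1]$. On this interval, for $\sin\gamma\ne0$,
\begin{equation}
\cos\gamma+i\omega\sin\gamma=\sum_{\nu=-\infty}^{\infty}c_\nu\,e^{i(\gamma+\nu\pi)\omega}\,,\qquad
c_\nu=\frac{(-1)^\nu\sin^2\gamma}{(\gamma+\nu\pi)^2}\,.
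\label{interp}
\end{equation}
This is the interpolation formula behind the Bernstein--Szeg\H{o} inequality (cf.\ Duffin \& Schaeffer, 1937). It follows from the Fourier series of $(\cos\gamma+i\omega\sin\gamma)e^{-i\gamma\omega}$, a function that equals 1 at both ends of the interval. Setting $\omega=1$ shows that $\sum|c_\nu|=1$. Accordingly,
\begin{equation}
-\ve e_3\cdot\nabla\Psi_q(\ve x)=q\sum_\nu c_\nu\,\Psi_q\!\left(\ve x-\frac{\gamma+\nu\pi}{q}\,\ve p\right).
\end{equation}
For $\sin\gamma=0$ the right side is replaced by $\pm q\Psi_q$. By iteration, $(-\ve e_3\cdot\nabla)^l\Psi_q$ is $q^l$ times a combination of translates of $\Psi_q$. All translations are parallel to the plane $x=d$, and the absolute values of the coefficients sum to 1.

It remains to estimate (\ref{ABT}) for one translate. Introduce
\begin{equation}
g(t,y)=\int_0^t\left(1-i\,\frac{\partial}{\partial y}\right)\cJ_0\!\left(\sqrt{s^2+y^2}\right)ds\,.
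\label{g}
\end{equation}
In the plane $x=d$ we have
\begin{equation}
\ve m\cdot\nabla\Psi_q=-e^{-qd}\,\frac{\partial}{\partial z}\,g(qz,qy)\,,\qquad
\Psi_q=\frac{e^{-qd}}{q}\,\frac{\partial}{\partial z}\,{\rm Re}\,g(qz,qy)\,.
\label{Psig}
\end{equation}
The Appendix proves, for all real $t$, $y$ and $t_0<t_1$,
\begin{align}
|g(t,y)|&\le\Gamma\,,\label{I1}\\
\left|\,g(t_1,y)-\frac{1}{t_1-t_0}\int_{t_0}^{t_1}g(t,y)\,dt\,\right|&\le1+\Gamma\,.\label{I2}
\end{align}
Hence every translate of $\Psi_q$ satisfies $|\ve B|\le2\Gamma e^{-qd}$ and $|\Theta|\le2\Gamma e^{-qd}/q$. After an integration by parts, (\ref{I2}) gives $|\ve A|\le(1+\Gamma)e^{-qd}$. Multiplying by $q^l/l!$ and integrating over $q$ yields (\ref{three}).

\step{Proof of the lower limits.}Take $\ve e_3=\ve e_x$, so that the ray passes over the pole. Let $d=1$ and $z_0\to-\infty$. Since $g(-\infty,0)=-1$, Eqs.~(\ref{Lip}) and (\ref{Psig}) give
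\begin{equation}
-\ve m\cdot\ve A[\Phi_l]=1+\int_0^\infty\frac{q^le^{-q}}{l!}\,g(qz_1,0)\,dq\,.
\label{pole}
\end{equation}
Choose $z_1=j_*/(l+1)$. For the probability density $q^le^{-q}/l!$, the variable $qz_1$ has mean $j_*$ and variance $j_*^2/(l+1)$. Taylor's theorem and $|\cJ_1|\le0.582$ give $g(t,0)\ge\Gamma-0.291\,(t-j_*)^2$. So the integral in (\ref{pole}) is at least $\Gamma-1.7/(l+1)$, which proves the second part of (\ref{Kl}).

In the same way, $z_1=-z_0=j_*/(l+1)$ gives $|\ve B|/2\ge\Gamma-1.7/(l+1)$, and $z_1=-z_0=j_*/l$ gives $l\,\Theta/2\ge\Gamma-1.7/l$. Thus the constants $K$ and $\Gamma$ cannot be lowered.

For $l\ge3$, the estimate just proved implies $K_l>1$. For $l=1,2$ we expand (\ref{point}) with $\ve x'$ along $\ve e_x$. With $\zeta=z_1/|\ve x_1|$ this gives
\begin{equation}
|\ve A[\Phi_1]|=1+2\zeta-\zeta^3\,,\qquad |\ve A[\Phi_2]|=1+3\zeta-\tfrac72\zeta^3+\tfrac32\zeta^5\,.
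\label{quad}
\end{equation}
The values $\zeta=\sqrt{2/3}$ and $\zeta=\sqrt{2/5}$ yield $K_1>1.044$ and $K_2>1.081$. \hfill$\square$

\medskip
The proof of (\ref{three}) is unchanged if the $l$ derivatives in $\Phi_l$ are taken along $l$ different unit vectors. For the quadrupole, Theorem 1 with $\|P_2\|^2=1/5$ improves the upper constant, so that
\begin{equation}
1.081<K_2\le\sqrt{4/3}\;\kappa_2<1.173\,.
\label{K2}
\end{equation}

\step{Jupiter and Saturn.}The excess over the total deflection resembles the Gibbs phenomenon. The multipole force changes sign along the ray, and a nearby observer receives the light before part of the deflection has been undone. Consider starlight passing over a pole of Jupiter with $d=P$, observed at $z_1=0.82\,P$. By (\ref{quad}) its quadrupole deflection exceeds $258\,\muas$, whereas the total quadrupole deflection is at most $239\,\muas$. Table~\ref{tab} lists limits that hold for every observer.

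\begin{table}[ht]
\centering
\caption{Upper limits in \muas\ for $D\ge P$. The columns ``total'' are quoted from (Zschocke, 2023b). The other columns are these rounded values multiplied by $1.173$ for $M_2$, by $K/3$ for $S_3$, and by $K$ otherwise, according to (\ref{spin}), (\ref{T2}) and (\ref{K2}).}
\label{tab}
\medskip
\begin{tabular}{|c||c|c||c|c|}
\hline
 & \multicolumn{2}{c||}{Jupiter} & \multicolumn{2}{c|}{Saturn}\\
Multipole & total & any distance & total & any distance\\
\hline
$M_2$ & 239 & 281 & 94 & 111\\
$M_4$ & 9.6 & 11.9 & 5.41 & 6.7\\
$M_6$ & 0.55 & 0.68 & 0.50 & 0.62\\
$M_8$ & 0.04 & 0.05 & 0.06 & 0.08\\
$S_1$ & 0.17 & 0.21 & 0.04 & 0.05\\
$S_3$ & 0.026 & 0.011 & 0.008 & 0.004\\
\hline
\end{tabular}
\end{table}

Theorem 2 also shows how quickly the excess disappears. For a star and $z_1\ge0$, the difference between the total and the observed deflection vector is an integral over the half-line $z\ge z_1$. Traversed backwards, this is a ray from a source at infinity with $D=|\ve x_1|$. So the difference is at most $K\delta_{M_L}(|\ve x_1|)$ or $K\delta_{S_L}(|\ve x_1|)$. For Jupiter seen from the Earth, $|\ve x_1|>8000\,P$, and the quadrupole difference is below $10^{-9}\,\muas$. This agrees with the conclusion of (Zschocke, 2026) for observers near the Earth.

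\sect{6. CONCLUSION}

The inequalities (\ref{T1}), (\ref{T2}) and (\ref{delay}) give a criterion for dropping multipoles that holds for any source and any observer, including a spacecraft in orbit around the deflecting body. For an arbitrary body the constant is best possible at every order $l\ge2$. For an axisymmetric body the best constants independent of the order are $K=1.2351\ldots$ for the deflection, and $\Gamma=1.4703\ldots$ for the bending and for the time delay by mass-multipoles. The individual constants $K_l$ are enclosed by (\ref{Kl}) and (\ref{K2}), but their exact values have not been determined. All results concern a stationary field at first order in $G$. The motion of the body and terms of second order need separate estimates.

\sect{APPENDIX}

We prove (\ref{I1}) and (\ref{I2}). The function $g$ is odd in $t$, and $g(t,-y)=\overline{g(t,y)}$, so we may take $y\ge0$. We put $\rho=\sqrt{t^2+y^2}$. Bessel functions without argument are taken at $\rho$. Numerical values of Bessel functions are those of Abramowitz \& Stegun (1964).

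\step{A.1 Auxiliary estimates.}Define
\[
{\cal N}=\rho\,(\cJ_0^2+\cJ_1^2)\,,\qquad {\cal E}={\cal N}-\cJ_0\cJ_1+\frac{\cJ_0^2}{2\rho}\,.
\]
The second function is the one used in Sonine's classical monotonicity argument. From $\cJ_0'=-\cJ_1$ and $\cJ_1'=\cJ_0-\cJ_1/\rho$ one obtains
\begin{equation}
({\cal N}/\rho)'=-\frac{2\cJ_1^2}{\rho}\,,\qquad {\cal N}'=\cJ_0^2-\cJ_1^2\,,\qquad {\cal E}'=-\frac{\cJ_0^2}{2\rho^2}\,.
\label{mono}
\end{equation}
Also ${\cal N}\to2/\pi$ for $\rho\to\infty$. Since $\cJ_1(j_*)=0.5191$, we have ${\cal E}<0.649$ for $\rho\ge j_*$. Hence
\begin{equation}
{\cal N}<0.649\quad\mbox{at every positive zero of $\cJ_0$ or $\cJ_1$.}
\label{Nzero}
\end{equation}
For $\rho\ge j_*$, the inequality ${\cal E}\ge{\cal N}\,(1-1/(2\rho))$ gives ${\cal N}<0.82$. On $(0,j_*)$ the ratio $\cJ_1/\cJ_0$ increases. The pair $(\cJ_0,\cJ_1)$ equals $(0.5669,\,0.5419)$ at $\rho=1.4$ and $(0.5118,\,0.5579)$ at $\rho=1.5$. So the maximum of ${\cal N}$ on $(0,j_*)$ lies between these points and is at most ${\cal N}(1.4)+0.1\,\cJ_0(1.4)^2$. Therefore
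\begin{equation}
{\cal N}<0.9\quad\mbox{for all }\rho\ge0\,.
\label{Nall}
\end{equation}

Next, let $\alpha$ be positive, decreasing and integrable on $(0,L]$, with $L\ge\pi$. For $0\le u_1\le L$,
\begin{equation}
\left|\int_0^{u_1}\alpha(u)\,e^{iu}\,du\right|\le S[\alpha]\equiv\max_{0\le s\le\pi}\int_0^s\alpha(u)\sin(s-u)\,du\,.
\label{lobe}
\end{equation}
To see this, split $\int\alpha\cos(u-\chi)\,du$ at the zeros of the cosine. The pieces alternate in sign, and their moduli decrease from the second piece on. The modulus of the sum is thus at most the larger modulus of the first two pieces. The first is bounded by an integral as in (\ref{lobe}) with $s\le\pi$, and the second by that integral with $s=\pi$.

For $\alpha=u^{-1/2}$, the inequality $\cos x\le1-x^2/2+x^4/24$ gives
\[
\left|\int_0^s\frac{e^{iu}}{\sqrt u}\,du\right|^2=\int_0^s\!\!\int_0^s\frac{\cos(u-u')}{\sqrt{uu'}}\,du\,du'
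\le4s-\frac{16}{45}\,s^3+\frac{64}{4725}\,s^5\,.
\]
The critical points of this polynomial solve a quadratic equation in $s^2$. Its maximum on $[0,\pi]$ lies at $s=2.48\ldots$ and is below $5.8$. For $\alpha=u^{1/2}$, the Cauchy--Schwarz inequality bounds the integral defining $S$ by $[(1-\cos s)(s-\sin s)]^{1/2}$. Hence
\begin{equation}
S[u^{-1/2}]<2.41\,,\qquad S[u^{1/2}]\le\sqrt{2\pi}\,.
\label{Fres}
\end{equation}

\step{A.2 Proof of (\ref{I1}).}The function $\cJ_0(\rho)$ satisfies $(\partial_t^2+\partial_y^2+1)\cJ_0=0$. So (\ref{g}) implies
\begin{equation}
\partial_tg=\cJ_0+i\,\frac y\rho\,\cJ_1\,,\qquad (1+i\partial_y)\,g=-\partial_t\cJ_0=\frac t\rho\,\cJ_1\,.
\label{pde}
\end{equation}
Put $t=\rho\sin\psi$ and $y=\rho\cos\psi$ with $0\le\psi\le\pi/2$. Then (\ref{pde}) gives $\partial_\psi(e^{-iy}g)=e^{-iy}(y\cJ_0+i\rho\cJ_1)$, and $g=0$ at $\psi=0$. Integration in the variable $u=\rho(1-\cos\psi)$ yields
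\begin{equation}
|g|=\left|\int_0^{\rho-y}\frac{(\rho-u)(\cJ_0+i\cJ_1)+iu\,\cJ_1}{\sqrt{u\,(2\rho-u)}}\;e^{iu}\,du\right|.
\label{circle}
\end{equation}
On $[0,\rho]$, the function $(\rho-u)/\sqrt{2\rho-u}$ decreases from $\sqrt{\rho/2}$ to $0$, while $\sqrt{u/(2\rho-u)}$ increases from $0$ to $1$. Integration by parts, together with (\ref{lobe}) and (\ref{Fres}), gives
\begin{equation}
|g|\le2.41\,\sqrt{{\cal N}/2}+2\,|\cJ_1|\,.
\label{rough}
\end{equation}
For $\rho\to\infty$ the right side tends to $2.41/\sqrt\pi<1.36$. Since $g(j_*,0)=\Gamma$, the function $|g|$ attains a global maximum of at least $\Gamma$ in the plane. By symmetry we may take this point to have $t>0$ and $y\ge0$. There both derivatives of $|g|^2$ vanish, which by (\ref{pde}) means
\[
\cJ_1\,{\rm Im}\,g=0\,,\qquad \cJ_0\,{\rm Re}\,g+\frac y\rho\,\cJ_1\,{\rm Im}\,g=0\,.
\]
If $\cJ_1=0$, then (\ref{Nzero}) and (\ref{rough}) give $|g|<1.38$, which is impossible. So ${\rm Im}\,g=0$ and $\cJ_0=0$.

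Suppose that $\rho$ is not the first zero of $\cJ_0$. Then $\rho>5.52$. By (\ref{circle}) and (\ref{lobe}),
\[
|g|\le\sqrt{{\cal N}/2}\;S[\alpha]\,,\qquad \alpha(u)=\left[u\left(1-\frac{u}{2\rho}\right)\right]^{-1/2},
\]
because this $\alpha$ decreases on $(0,\rho]$. On $[0,\pi]$, convexity gives $(1-u/11.04)^{-1/2}\le1+0.06\,u$. Hence
\[
|g|\le\sqrt{0.649/2}\;\big(2.41+0.06\sqrt{2\pi}\,\big)<1.46<\Gamma\,,
\]
which is again impossible. Thus $\rho=j_*$. Since $\cJ_0$ is nonnegative and decreasing on $[0,j_*]$, the maximum is
\[
|g|={\rm Re}\,g=\int_0^t\cJ_0\!\left(\sqrt{s^2+y^2}\right)ds\le\int_0^{j_*}\cJ_0(s)\,ds=\Gamma\,.
\]

\step{A.3 Proof of (\ref{I2}).}We first control the integral of $g$ by means of
\[
Q(t,y)=\int_0^tg(s,y)\,ds-|t|\,e^{iy}+iy\,\cJ_0(y)-y\,\cJ_1(y)\,,
\]
which is even in $t$. From (\ref{pde}) it follows that $(1+i\partial_y)Q=-\cJ_0(\rho)$. Therefore
\begin{equation}
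e^{-iy}\,Q(t,y)=Q(t,0)+i\int_0^ye^{-is}\,\cJ_0\!\left(\sqrt{t^2+s^2}\right)ds\,.
\label{Q}
\end{equation}
For $t>0$, using $\int_0^\infty\cJ_1(s)\,ds/s=1$, one has
\[
-Q(t,0)=t-t\int_0^t\frac{\cJ_1(s)}{s}\,ds=\cJ_0(t)-t\int_t^\infty\frac{\cJ_0(s)}{s^2}\,ds\,.
\]
For $t\le2$, the first form and $\frac12-\frac{s^2}{16}\le\cJ_1(s)/s\le\frac12$ give $0\le-Q(t,0)\le t-\frac{5}{12}t^2\le0.6$. For $t\ge2$, the second form is the difference between a value and a weighted mean of $\cJ_0$ on $[2,\infty)$, where $-0.403<\cJ_0<0.301$. So $|Q(t,0)|<0.71$ for all $t$.

For $y\le1$, the real and imaginary parts of (\ref{Q}) are bounded in modulus by $0.71+1-\cos1$ and by $\sin1$. Hence $|Q|<1.45$. For $y\ge1$ we use $|\cJ_0(s)|\le\sqrt{2/(\pi s)}$ (Watson, 1944, \S13.74) and obtain
\[
|Q|\le1.45+2\sqrt{2/\pi}\,\big(\sqrt y-1\big)<1.6\,\sqrt y\,.
\]
By (\ref{pde}) and (\ref{mono}), $|\partial_tg|\le\Lambda\equiv[\cJ_0(y)^2+\cJ_1(y)^2]^{1/2}$. By (\ref{mono}) and (\ref{Nall}), $0<\Lambda\le\min(1,\sqrt{0.9/y}\,)$. Altogether, for every $y\ge0$,
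\begin{equation}
\Lambda\,\sup_t|Q(t,y)|<1.52<\frac{(1+\Gamma)^2}{4}=1.5255\ldots
\label{key}
\end{equation}

Now fix $y$ and an angle $\chi$, and put $f(t)={\rm Re}\,[e^{-i\chi}g(t,y)]$. Since $\chi$ is arbitrary, (\ref{I2}) follows if
\[
\int_{t_0}^{t_1}Z(t)\,dt\ge0\,,\qquad Z(t)=1+\Gamma-f(t_1)+f(t)\,.
\]
We have $Z(t)\ge1+\Gamma-\Lambda\,(t_1-t)$. This settles the case $t_1-t_0\le(1+\Gamma)/\Lambda$. Otherwise, the last part of the interval, of length $(1+\Gamma)/\Lambda$, contributes at least $(1+\Gamma)^2/(2\Lambda)$. On the remaining part, (\ref{I1}) gives, for $t\ne0$,
\[
Z(t)\ge1+f(t)\ge f(t)-{\rm sgn}(t)\cos(y-\chi)={\rm Re}\left[e^{-i\chi}\,\partial_tQ\right].
\]
So this part contributes at least $-2\sup_t|Q|$. By (\ref{key}) the sum of the two contributions is positive, which proves (\ref{I2}).

\sect{7. REFERENCES}
{\leftskip=5mm \parindent=-5mm \parskip=2pt

Abramowitz, M., Stegun, I.A., 1964, ``Handbook of Mathematical Functions'', National Bureau of Standards, Washington, Chapters 9 and 11.

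Bourassa, R.R., Kantowski, R., Norton, T.D., 1973, ``The spheroidal gravitational lens'', ApJ, 185, p.~747.

Damour, T., Iyer, B.R., 1991, ``Multipole analysis for electromagnetism and linearized gravity with irreducible Cartesian tensors'', Phys. Rev. D, 43, pp.~3259--3272.

Duffin, R.J., Schaeffer, A.C., 1937, ``Some inequalities concerning functions of exponential type'', Bull. Amer. Math. Soc., 43, pp.~554--556.

Edmonds, A.R., 1957, ``Angular Momentum in Quantum Mechanics'', Princeton University Press, Chapter 4.

Kopeikin, S.M., 1997, ``Propagation of light in the stationary field of multipole gravitational lens'', J. Math. Phys., 38, pp.~2587--2601.

Le Poncin-Lafitte, C., Teyssandier, P., 2008, ``Influence of mass multipole moments on the deflection of a light ray by an isolated axisymmetric body'', Phys. Rev. D, 77, 044029, arXiv:0711.4292.

Thorne, K.S., 1980, ``Multipole expansions of gravitational radiation'', Rev. Mod. Phys., 52, pp.~299--339.

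Turyshev, S.G., Toth, V.T., 2022, ``Multipole decomposition of gravitational lensing'', Phys. Rev. D, 105, 024022, arXiv:2107.13126.

Watson, G.N., 1944, ``A Treatise on the Theory of Bessel Functions'', 2nd Edition, Cambridge University Press.

Zschocke, S., 2022, ``Time delay in the quadrupole field of a body at rest in 2PN approximation'', Phys. Rev. D, 106, 104052.

Zschocke, S., 2023a, ``Total light deflection in the gravitational field of an axisymmetric body at rest with full mass and spin multipole structure'', Phys. Rev. D, 107, 124055.

Zschocke, S., 2023b, ``Total light deflection in the gravitational field of solar system bodies'', arXiv:2310.17345.

Zschocke, S., 2024, ``Time delay in the gravitational field of an axisymmetric body at rest with full mass and spin multipole structure'', arXiv:2403.12669.

Zschocke, S., 2026, ``Light deflection in the gravitational field of a solar system body with finite distance of source and observer for sub-micro-arcsecond astrometry'', arXiv:2608.15658.

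Zschocke, S., Klioner, S.A., 2011, ``On the efficient computation of the quadrupole light deflection'', Class. Quantum Grav., 28, 015009, arXiv:1011.4899.

}
\end{document}
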